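\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Zent}{\mathrm{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
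\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}}

\title{Detecting Normal Subsystems of Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craven proved that if $\E$ is a weakly normal subsystem of a saturated fusion system $\F$, then $\Orth^{p'}(\E)$ is normal in $\F$. In this article we determine exactly which saturated subsystems satisfy this conclusion. The invariance condition may be dropped, strong closure may be replaced by weak closure, and the Frattini condition need only be checked on elementary abelian subgroups of the hyperfocal subgroup (abelian subgroups of exponent at most $4$ if $p=2$). The theorem holds for discrete $p$-toral groups as well as finite $p$-groups. We deduce criteria for normality in terms of control of fusion and of cohomology varieties.
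\end{abstract}

\section{Introduction}

Let $\F$ be a saturated fusion system on a finite $p$-group $P$, and let $\E$ be a saturated subsystem of $\F$ on a subgroup $T$. Composing maps from left to right, we say that $\E$ satisfies the \emph{Frattini condition at} a subgroup $Q$ of $T$ if
\[ \Hom_\F(Q,P)=\Hom_\E(Q,T)\cdot\Aut_\F(T).\]
The subsystem $\E$ is \emph{weakly normal} if $T$ is strongly $\F$-closed, $\E$ is invariant under $\Aut_\F(T)$, and the Frattini condition holds at every subgroup of $T$. Aschbacher's \emph{normal} subsystems \cite{asch08} satisfy one more axiom, on extending automorphisms of $T$ to $T\Cent_P(T)$. The two notions are linked by a theorem of Craven \cite[Theorem A]{craven} (see also \cite[Theorem I.7.8]{ako}): if $\E$ is weakly normal in $\F$, then $\Orth^{p'}(\E)$ is normal in $\F$. Here $\Orth^{p'}(\E)$ is the smallest saturated subsystem of index prime to $p$ in $\E$.

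Our main result removes one of the three hypotheses of this theorem and weakens the other two. What remains is necessary as well as sufficient. Call a $p$-group \emph{small} if it is elementary abelian when $p$ is odd, and if it is abelian of exponent at most $4$ when $p=2$. Write $\hyp(\F)$ for the hyperfocal subgroup of $\F$.

\begin{thma}\label{thm:main}
Let $\F$ be a saturated fusion system on a finite $p$-group, or more generally a discrete $p$-toral group, $P$. Let $\E$ be any saturated subsystem of $\F$, on a subgroup $T$ of $P$. The following are equivalent:
\begin{enumerate}
\item $\Orth^{p'}(\E)$ is a normal subsystem of $\F$;
\item $\E$ satisfies the Frattini condition at every subgroup of $T$;
\item $\E$ satisfies the Frattini condition at every finite abelian subgroup of $T$; and
\item $T$ is weakly $\F$-closed, and $\E$ satisfies the Frattini condition at every small subgroup of $T\cap\hyp(\F)$.
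\end{enumerate}
When these conditions hold, $\Orth^{p'}(\E)$ depends only on $\F$ and $T$.
\end{thma}

Craven's theorem is the implication from (ii) to (i) in the case where $P$ is finite and $\E$ is assumed to be $\Aut_\F(T)$-invariant. A subsystem satisfying (iv) need not be weakly normal (Example \ref{ex:notweak}), so Theorem \ref{thm:main} is of a different kind from the criteria for weak normality in \cite[Proposition I.6.4]{ako} and \cite[Proposition 2.2]{henke}, which also take strong closure as given.

Small subgroups were used by Benson, Grodal and Henke \cite[Theorem B]{bgh}, who proved that two saturated fusion systems $\E\leq\F$ on the \emph{same} finite $p$-group are equal if they agree on small subgroups. Henke and Liao \cite{henkeliao} showed that the small subgroups of $\hyp(\F)$ suffice for this. The implication from (iv) to (ii) is a relative form of these theorems. It has to cope with the fact that morphisms might carry subgroups of $T$ outside $T$, and that the products of $\E$-morphisms with elements of $\Aut_\F(T)$ are not known in advance to be closed under composition.

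Taking $\E=\F_T(T)$ gives a test for a subgroup to be normal in $\F$. Its last sentence extends the familiar fact that strongly closed abelian subgroups are normal \cite[Corollary I.4.7]{ako}.

\begin{cora}\label{cor:control}
Let $\F$ be a saturated fusion system on a finite $p$-group $P$, and let $T$ be a weakly $\F$-closed subgroup. Then $\F=\Norm_\F(T)$ if and only if every $\F$-morphism whose domain is a small subgroup of $T\cap\hyp(\F)$ extends to an element of $\Aut_\F(T)$. This holds in particular if all $\F$-conjugates of such subgroups lie in $\Zent(T)$.
\end{cora}

For odd primes, Theorem \ref{thm:main} can be expressed in terms of cohomology. Let $k$ be an algebraic closure of $\mathbb F_p$, and write $V_T$, $V_\E$ and $V_\F$ for the maximal ideal spectra of $H^*(T;k)$ and of the rings of stable elements $H^*(\E;k)$ and $H^*(\F;k)$. Restriction induces maps $V_T\to V_\E\to V_\F$.

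\begin{cora}\label{cor:cohomology}
Let $p$ be odd, let $\F$ be a saturated fusion system on a finite $p$-group $P$, and let $\E$ be a saturated subsystem on a strongly $\F$-closed subgroup $T$. Then $\Orth^{p'}(\E)$ is normal in $\F$ if and only if every $\Aut_\F(T)$-orbit on $V_T$ maps onto a fibre of $V_\E\to V_\F$. In particular, $\Orth^{p'}(\E)$ is normal in $\F$ if $V_\E\to V_\F$ is injective, as happens when $H^*(\F;k)\to H^*(\E;k)$ is surjective.
\end{cora}

After three preparatory sections, we prove that (iv) implies (ii) in Section \ref{sec:detect}, and that (ii) implies (i) in Section \ref{sec:normal}. We borrow ideas from both \cite{bgh} and \cite{craven}, as indicated below, but do not assume the two theorems quoted above. The corollaries are proved in Section \ref{sec:cor}. The examples in the final section rule out three natural weakenings of (iv): weak closure cannot be replaced by $T\normal P$, elementary abelian subgroups do not suffice when $p=2$, and subgroups of bounded order do not suffice.

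\section{Definitions and Notation}

Our basic terminology is that of \cite{ako} for finite $p$-groups and of \cite{blo07,blo14} for discrete $p$-toral groups. A group $P$ is \emph{discrete $p$-toral} if it has a normal subgroup $P_0\cong(\mathbb Z/p^\infty)^r$ of finite $p$-power index. Its \emph{order} $|P|$ is the pair $(r,|P:P_0|)$, and orders are compared lexicographically. For a fusion system $\F$ on $P$, saturation includes the \emph{continuity axiom}: a homomorphism defined on the union of an increasing sequence of subgroups lies in $\F$ if its restriction to each term does. A reader interested only in finite $p$-groups may take $r=0$ throughout.

A \emph{$p$-group} is a group all of whose elements have $p$-power order, and a \emph{$p'$-element} is one of finite order prime to $p$. We identify a morphism with the isomorphism onto its image, and in composites we restrict maps as necessary without comment. We write $c_g$ for conjugation by $g$, and $\phi^\mu=\mu^{-1}\phi\mu$. If $Q\leq R$ then $\Aut_\F(Q\leq R)$ is the group of $\F$-automorphisms of $R$ that leave $Q$ invariant.

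A subgroup $Q$ is \emph{fully automized} if $\Aut_P(Q)$ has finite index prime to $p$ in $\Aut_\F(Q)$. It is \emph{receptive} if every $\F$-isomorphism $\phi:R\to Q$ extends in $\F$ to
\[ N_\phi=\{g\in\Norm_P(R): (c_g)^\phi\in\Aut_P(Q)\},\]
and it is \emph{radical} if $\Orth_p(\Out_\F(Q))=1$. The subsystem $\Norm_P(Q)\Cent_\F(Q)$, on $\Norm_P(Q)$, consists of the morphisms $R\to S$ that extend to an $\F$-morphism $RQ\to SQ$ acting on $Q$ as an element of $\Aut_P(Q)$. We let $\hyp(\F)$ be the subgroup generated by all $x^{-1}(x\alpha)$, where $x\in Q\leq P$ and $\alpha$ is a $p'$-element of $\Aut_\F(Q)$. (Some authors adjoin $P_0$ to this subgroup; we do not.)

\begin{defn}\label{defn:normal}
Let $\E\leq\F$ be saturated fusion systems on $T\leq P$. An $\F$-morphism $\phi$ with domain $Q\leq T$ \emph{factorizes} if $\phi=\eps\beta$ for some $\eps\in\Hom_\E(Q,T)$ and $\beta\in\Aut_\F(T)$. The subsystem $\E$ is \emph{weakly normal} in $\F$ if $T$ is strongly $\F$-closed, $\E^\beta=\E$ for all $\beta\in\Aut_\F(T)$, and every $\F$-morphism with domain contained in $T$ factorizes. It is \emph{normal} if, moreover, each element of $\Aut_\E(T)$ extends to some $\bar\phi\in\Aut_\F(T\Cent_P(T))$ with $[\Cent_P(T),\bar\phi]\leq\Zent(T)$.
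\end{defn}

This is the form of the definition given in \cite[Definition I.6.1]{ako}. It agrees with the form used in \cite{craven} and \cite{glr}, by Lemma \ref{lem:definitions} below.

\section{Results from the Literature}

We begin with the standard facts that we need, all of which hold for discrete $p$-toral groups. Those in the first proposition will often be used without reference.

\begin{prop}[{\cite[Sections 1 and 2]{blo07}, \cite[Sections 1 and 2]{blo14}}]\label{prop:standard}
Let $\F$ be a saturated fusion system on a discrete $p$-toral group $P$.
\begin{enumerate}
\item The group $P$ is countable and locally finite, and its subgroups are discrete $p$-toral and satisfy the descending chain condition. If $Q<R\leq P$ then $|Q|<|R|$ and $Q<\Norm_R(Q)$.
\item The group $\Out_\F(Q)$ is finite for every $Q\leq P$.
\item A subgroup is receptive if and only if it is fully centralized.
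\item Every $\F$-conjugacy class contains a fully normalized subgroup. If $Q$ is fully normalized then it is fully automized and receptive, and for each $\F$-conjugate $R$ of $Q$ there is an $\F$-morphism $\Norm_P(R)\to\Norm_P(Q)$ taking $R$ to $Q$.
\item If $Q$ is fully normalized then $\Norm_\F(Q)$ and $\Norm_P(Q)\Cent_\F(Q)$ are saturated.
\end{enumerate}
\end{prop}

By (ii), every $\F$-automorphism has finite order, so has a $p$-part and a $p'$-part, both of which are powers of it. Also, Sylow's theorems and the Frattini argument may be applied in $\Aut_\F(Q)$ by working modulo $\Inn(Q)$.

\begin{thm}[Alperin's fusion theorem {\cite[Theorem 3.6]{blo07}}]\label{thm:alperin}
Every morphism in a saturated fusion system is a composite of restrictions of automorphisms of fully normalized, centric, radical subgroups.
\end{thm}

The next result makes downward induction possible when $P$ is infinite. For finite $P$ one takes $Q^\bullet=Q$.

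\begin{prop}[Broto--Levi--Oliver {\cite[Lemma 3.2, Proposition 3.3]{blo07}}]\label{prop:bullet}
Let $\F$ be a saturated fusion system on $P$. There is an inclusion-preserving map $Q\mapsto Q^\bullet$ on the subgroups of $P$, with $Q\leq Q^\bullet=(Q^\bullet)^\bullet$, whose image consists of finitely many $P$-conjugacy classes. Every $\F$-morphism $\phi:Q\to R$ extends to a unique $\F$-morphism $\phi^\bullet:Q^\bullet\to R^\bullet$.
\end{prop}

The following description of $\Orth^{p'}(\E)$ is due to Puig \cite[Section 6]{puig} and to Broto, Castellana, Grodal, Levi and Oliver \cite[Lemma 3.4 and Section 5]{bcglo} for finite $p$-groups (see also \cite[Theorem I.7.7]{ako}). It was extended to discrete $p$-toral groups by Gonz\'alez, Lozano and Ruiz \cite[Appendix A]{glr}.

\begin{thm}\label{thm:opprime}
Let $\E$ be a saturated fusion system on $T$, and let $\E_*$ be the subsystem generated by the $p$-elements of the groups $\Aut_\E(Q)$, for $Q\leq T$.
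\begin{enumerate}
\item Every morphism in $\E$ is a morphism in $\E_*$ followed by an element of $\Aut_\E(T)$.
\item There is a smallest saturated subsystem $\Orth^{p'}(\E)$ of $\E$ containing $\E_*$.
\item Let $\Theta$ be a functor from the full subcategory of $\E$ on the $\E$-centric subgroups to a finite $p'$-group. If $\Theta$ sends all inclusions to $1$, then it is trivial on $\Aut_{\Orth^{p'}(\E)}(T)$.
\end{enumerate}
\end{thm}

Finally we need a consequence of Thompson's critical subgroup theorem. From now on, set $e=p$ if $p$ is odd and $e=4$ if $p=2$.

\begin{thm}[{\cite[Theorem 5.3.13]{gorenstein}, \cite[Theorem 2.1]{bgh}}]\label{thm:thompson}
Every finite $p$-group $C$ has a characteristic subgroup $D$, of exponent dividing $e$, such that every $p'$-automorphism of $C$ acting trivially on $D$ is trivial.
\end{thm}

\section{Preliminary Results}

From here until the end of Section \ref{sec:normal}, $\F$ is a saturated fusion system on a discrete $p$-toral group $P$.

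We will frequently use the fact that a $p'$-automorphism $\alpha$ of a $p$-group is trivial if it acts trivially on a normal subgroup and on the corresponding quotient. Indeed, if $x\alpha=xu$ with $u\alpha=u$, then $x\alpha^n=xu^n$ for all $n$, and so $u=1$.

\begin{lem}\label{lem:critical}
Theorem \ref{thm:thompson} holds for every discrete $p$-toral group $C$, and $D$ is finite.
\end{lem}
\begin{proof}
Let $X=\Cent_C(C_0)$, in which $C_0$ is central and of finite index. For fixed $n\geq 1$, each coset of $C_0$ in $X$ contains only finitely many elements of order dividing $p^n$. These elements therefore generate a finite characteristic subgroup $F$ of $C$, and $X=FC_0$ if $n$ is large. Let $D$ be given by Theorem \ref{thm:thompson} applied to $F$. A $p'$-automorphism of $C$ that is trivial on $D$ is trivial on $F$, hence on $\Omega_1(C_0)$, and hence on each $\Omega_j(C_0)$ by \cite[Theorem 5.2.4]{gorenstein}. Thus it is trivial on $C_0$ and on $X$. Being trivial on $C_0$, it is also trivial on $C/X\leq\Aut(C_0)$, so it is the identity.
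\end{proof}

\begin{lem}\label{lem:hyp}
The subgroup $\hyp(\F)$ is strongly $\F$-closed.
\end{lem}
\begin{proof}
It is clearly normal in $P$. If $E$ is fully normalized then $\Aut_\F(E)$ is generated by $\Aut_P(E)$ and $p'$-elements, all of which leave $E\cap\hyp(\F)$ invariant. Now apply Theorem \ref{thm:alperin}.
\end{proof}

\begin{lem}\label{lem:maxorder}
Let $T\normal P$, and let $\mc B$ be a non-empty set of $\F$-morphisms with domains contained in $T$. Suppose that $\mc B$ is closed under taking extensions in $\F$ to larger subgroups of $T$. Among the domains of the members of $\mc B$ there is one of largest order.
\end{lem}
\begin{proof}
By Proposition \ref{prop:bullet}, a member of $\mc B$ with domain $Q$ extends to one with domain $Q^\bullet\cap T$, and such subgroups have only finitely many different orders.
\end{proof}

The last lemma is needed only to reconcile the definitions in the literature. For finite $P$ it is due to Puig \cite[Proposition 6.6]{puig}.

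\begin{lem}\label{lem:definitions}
A saturated subsystem $\E$ on a strongly $\F$-closed subgroup $T$ is weakly normal if and only if $\phi^\psi$ lies in $\E$ whenever $Q\leq R\leq T$, $\phi\in\Hom_\E(Q,R)$ and $\psi\in\Hom_\F(R,T)$.
\end{lem}
\begin{proof}
If $\E$ is weakly normal, then the condition follows by factorizing $\psi$. Conversely, the condition implies that $\E$ is $\Aut_\F(T)$-invariant, so composites of morphisms that factorize also factorize. Suppose that some morphism does not factorize, and choose one whose domain $Q\leq T$ has largest order; then $Q<T$. By Theorem \ref{thm:alperin} we may take it to be $\alpha|_Q$, where $\alpha\in\Aut_\F(E)$, $E$ is fully normalized and $Q=E\cap T$.

The elements of $\Aut_\F(E)$ whose restrictions to $Q$ lie in $\E$ form a normal subgroup $L$ containing $\Aut_T(E)$. By the Frattini argument for $L\Inn(E)$, we have $\alpha=\lambda\nu$ with $\lambda\in L$ and $\Aut_T(E)^\nu\leq\Aut_P(E)$. Then $\nu$ extends to $E\Norm_T(E)$, and $\Norm_T(E)>Q$. Hence $\nu|_Q$ factorizes, and so does $\alpha|_Q$, a contradiction.
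\end{proof}

\section{Detecting the Frattini Condition}\label{sec:detect}

In this section we prove that (iv) implies (ii) in Theorem \ref{thm:main}. As in \cite{bgh}, the tools are the extension axiom at a small subgroup and Theorem \ref{thm:thompson}, and as in \cite{henkeliao} we work inside the hyperfocal subgroup. We show that a counterexample can be moved into the subsystems $\Norm_P(A)\Cent_\F(A)$ for ever larger small subgroups $A$.

\begin{thm}\label{thm:detect}
Let $\E$ be a saturated subsystem of $\F$ on a weakly $\F$-closed subgroup $T$. If $\E$ satisfies the Frattini condition at every small subgroup of $T\cap\hyp(\F)$, then it does so at every subgroup of $T$.
\end{thm}
\begin{proof}
Note that $T\normal P$. Write $Y=\hyp(\F)$, and let $\mc A$ be the set of small subgroups of $T\cap Y$. The members of $\mc A$ are finite and of bounded order. By the hypothesis and Lemma \ref{lem:hyp}, $\mc A$ is closed under $\F$-conjugation.

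Let $\phi$ be an $\F$-morphism with domain $Q\leq T$. Call $\phi$ \emph{good} if $\gamma\phi:Q\gamma^{-1}\to P$ factorizes for every $\gamma\in\Aut_\F(T)$, and \emph{bad} otherwise. A good morphism has its image in $T$, and its restrictions are good. If $\phi_1$ and $\phi_2$ are good and composable then $\phi_1\phi_2$ is good, since we may write $\gamma\phi_1=\eps\beta$ and then factorize $\beta\phi_2$.

Suppose that there is a bad morphism, and let $m$ be the largest order of the domain of one (Lemma \ref{lem:maxorder}). Since $T$ is weakly closed, $m<|T|$. By the choice of $m$,
\begin{equation}\label{eq:large}
\text{if $R\leq T$ and $|R|>m$, then every $\phi\in\Hom_\F(R,P)$ is good, and so $R\phi\leq T$.}
\end{equation}
Call $A\in\mc A$ \emph{admissible} if it is fully $\F$-normalized and $|\Norm_T(A)|>m$. In this case write $\F_A$ for the saturated subsystem $\Norm_P(A)\Cent_\F(A)$.

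\step{1}{Let $A$ be admissible, and let $\phi:Q\to P$ be an $\F$-morphism with $Q\leq T$ and $A\normal Q\phi$. Then $\phi=\eps\beta\theta$, where $\eps\in\Hom_\E(Q,T)$, $\beta\in\Aut_\F(T)$ and $\theta$ lies in $\F_A$.}
Put $A_1=A\phi^{-1}$, a normal subgroup of $Q$ lying in $\mc A$. By hypothesis $\phi|_{A_1}=\eps_0\beta$, where $\beta\in\Aut_\F(T)$ and $\eps_0$ is an $\E$-isomorphism from $A_1$ to $A_2=A\beta^{-1}$.

We first show that $A_2$ is fully $\E$-normalized. If $A'$ is $\E$-conjugate to $A_2$, then there is an $\F$-morphism $\Norm_P(A')\to\Norm_P(A)$. By \eqref{eq:large}, either $|\Norm_T(A')|\leq m$ or this morphism carries $\Norm_T(A')$ into $\Norm_T(A)$. In both cases $|\Norm_T(A')|\leq|\Norm_T(A)|=|\Norm_T(A_2)|$, as needed.

It follows that $\Aut_T(A)=\Aut_T(A_2)^\beta$ is a Sylow $p$-subgroup of $\Aut_\E(A_2)^\beta$. Therefore
\[ \Aut_Q(A_1)^{\eps_0\beta}=\Aut_{Q\phi}(A)\leq\Aut_\E(A_2)^\beta\cap\Aut_P(A)=\Aut_T(A),\]
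and so $\Aut_Q(A_1)^{\eps_0}\leq\Aut_T(A_2)$. As $A_2$ is receptive in $\E$, the map $\eps_0$ extends to some $\eps\in\Hom_\E(Q,T)$. The $\F$-isomorphism $\theta=(\eps\beta)^{-1}\phi:Q\eps\beta\to Q\phi$ is between subgroups of $\Norm_P(A)$ containing $A$, and it is the identity on $A$. Hence it lies in $\F_A$.

\medskip

The trivial subgroup is admissible, with $\F_1=\F$. We may therefore fix an admissible subgroup $A$ of largest order subject to $\F_A$ containing a bad morphism with domain of order $m$.

\step{2}{There are an $\F_A$-centric, $\F_A$-radical subgroup $E$ and an element $\alpha$ of $\Aut_{\F_A}(E)$ such that $Q=E\cap T$ has order $m$ and contains $A$, and $\alpha|_Q$ is bad.}
Take a bad morphism in $\F_A$ with domain of order $m$, and write it as a composite $\theta_1\cdots\theta_n$ of isomorphisms by applying Theorem \ref{thm:alperin} to $\F_A$. Let $i$ be least such that $\theta_1\cdots\theta_i$ is bad. The domain of $\theta_i$ is then a subgroup of $T$ of order $m$, and $\theta_i$ is bad. Let $\alpha\in\Aut_{\F_A}(E)$ be the automorphism of which $\theta_i$ is a restriction. By \eqref{eq:large}, the domain of $\theta_i$ is all of $Q=E\cap T$. By the definition of $\F_A$, the map $\alpha|_Q$ extends to $QA\leq T$, so $A\leq Q$ by \eqref{eq:large} again.

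\medskip

Write $T_1=\Norm_T(A)$, a normal subgroup of $\Norm_P(A)$, and put $N=\Norm_{ET_1}(E)$ and $M=N\cap T$. As $|T_1|>m$, we have $T_1\not\leq E$, so that $E<N=EM$. Thus $M\not\leq E$, and $|M|>|Q|=m$.

\step{3}{There is a normal subgroup $B$ of $N$ with $B\in\mc A$ and $A<B\leq Q$.}
Let $G=\Aut_{\F_A}(E)$. This group contains $\Aut_N(E)$, leaves $A$ and $E\cap Y$ invariant, and induces a $p$-group of automorphisms on $A$. Put $C=\Cent_{E\cap Y}(A)$, and let $D$ be the product of $A$ with the subgroup of $C$ provided by Lemma \ref{lem:critical}. Since $A\leq\Zent(C)$, the subgroup $D$ is finite, $G$-invariant and of exponent dividing $e$.

Let $K$ be the kernel of the action of $G$ on $D/A$, and let $g$ be a $p'$-element of $K$. Then $g$ acts trivially on $A$, so on $D$, and so on $C$. It acts trivially on $(E\cap Y)/C\leq\Aut(A)$ because it is trivial on $A$, and it acts trivially on $E/(E\cap Y)$ by the definition of $Y$. Hence $g=1$. Thus $K$ is a normal $p$-subgroup of $G$, and $K\leq\Inn(E)$ as $E$ is radical. Since $E$ is centric and $M\not\leq E$, it follows that $\Aut_M(E)\not\leq K$; that is, $[D,M]\not\leq A$.

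As $[D,M]\leq D\cap T$, we conclude that $(D\cap T)/A$ is a non-trivial finite normal subgroup of the $p$-group $N/A$. It therefore contains a central subgroup $B/A$ of $N/A$ of order $p$. The group $B$ is abelian because $A\leq\Zent(B)$, it has exponent dividing $e$, and it lies in $Q\cap Y$. This proves the claim.

\step{4}{The contradiction.}
Choose an $\F$-morphism $\psi:\Norm_P(B)\to P$ such that $B\psi$ is fully $\F$-normalized; it is defined on $N$. By \eqref{eq:large} we have $M\psi\leq\Norm_T(B\psi)$, so $B\psi$ is admissible. Since $|B\psi|>|A|$, every morphism in $\F_{B\psi}$ whose domain is a subgroup of $T$ of order $m$ is good.

The subgroup $B\alpha^{-1}$ of $E$ belongs to $\mc A$, so it lies in $E\cap T=Q$. Hence $B\normal Q\alpha$, and $B\psi\normal Q\alpha\psi$. Let $\gamma\in\Aut_\F(T)$. Step 1, applied to $B\psi$ and the morphism $\gamma\alpha\psi$ with domain $Q\gamma^{-1}$, gives $\gamma\alpha\psi=\eps\beta\theta$ with $\theta$ in $\F_{B\psi}$. The domain of $\theta$ is a subgroup of $T$ of order $m$, so $\theta$ is good. Thus $\beta\theta$ factorizes, and so does $\gamma\alpha\psi$. This shows that $(\alpha\psi)|_Q$ is good.

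In particular $Q\alpha\psi\leq N\psi\cap T$. This last subgroup contains $M\psi$, so the restriction of $\psi^{-1}$ to it is good by \eqref{eq:large}. Therefore $\alpha|_Q=(\alpha\psi)|_Q\,\psi^{-1}$ is good, contrary to Step 2.
\end{proof}

\section{The Frattini Condition and Normal Subsystems}\label{sec:normal}

Fix a subgroup $T$ of $P$, and let $\Sys$ be the set of all saturated subsystems of $\F$ on $T$ that satisfy the Frattini condition at every subgroup of $T$. Throughout this section we assume that $\Sys$ is non-empty, so that $T$ is strongly $\F$-closed. We will show that $\Sys$ has a smallest member, and that this member is normal in $\F$.

Let $\mc C$ be the set of subgroups $Q$ of $T$ such that $\Cent_T(R)\leq R$ for every $\F$-conjugate $R$ of $Q$. If $\E\in\Sys$, then each $\F$-conjugate of $Q$ is the image of an $\E$-conjugate under an automorphism of $T$. Hence $\mc C$ is the set of $\E$-centric subgroups, for every $\E\in\Sys$.

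\begin{defn}
For $Q\in\mc C$, let $W(Q)$ be the group of all $\phi\in\Aut_\F(Q)$ that extend to some $\bar\phi\in\Aut_\F(Q\Cent_P(Q))$ with $[\Cent_P(Q),\bar\phi]\leq Q$. Let $H(Q)$ be the group of all $\phi\in\Aut_\F(Q)$ such that
\[ \phi^\mu\in W(R)\cap\bigcap_{\E\in\Sys}\Aut_\E(R)\qquad\text{for every $\F$-isomorphism $\mu:Q\to R$.}\]
\end{defn}

By construction $H(Q)^\mu=H(Q\mu)$ for every $\F$-isomorphism $\mu$ with domain $Q$, and in particular $H(Q)\normal\Aut_\F(Q)$. Automorphisms like those in $W(Q)$ are also used in Aschbacher's construction of product subsystems \cite[Chapter 8]{asch11}.

\begin{lem}\label{lem:basic}
Let $Q\in\mc C$.
\begin{enumerate}
\item Suppose that $Q\normal V\leq T$. If $\chi\in\Hom_\F(V,P)$ restricts to an automorphism of $Q$ normalizing $\Aut_V(Q)$, then $V\chi=V$.
\item If $\phi\in\Aut_\F(Q)$, and $\phi^\mu\in W(R)$ for some $\F$-isomorphism $\mu:Q\to R$ with $R$ receptive, then $\phi\in W(Q)$.
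\item If $\E\in\Sys$, then every $p$-element of $\Aut_\E(Q)$ lies in $H(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), $V$ and $V\chi$ are subgroups of $\Norm_T(Q)$ that contain $\Cent_T(Q)$ and have the same image in $\Aut(Q)$, so they are equal.

In (ii), $\mu$ extends to a morphism $Q\Cent_P(Q)\to R\Cent_P(R)$. Its image contains $R$, so is invariant under any automorphism acting trivially on $R\Cent_P(R)/R$. We may therefore pull back the given extension of $\phi^\mu$.

For (iii) we first show that $\Aut_T(Q)\leq H(Q)$. Let $\mu:Q\to R$ be an $\F$-isomorphism. For any $\E'\in\Sys$ we may write $\mu^{-1}=\eps\beta$ with $\eps$ in $\E'$ and $\beta\in\Aut_\F(T)$, and then
\[ \Aut_T(Q)^\mu=\Aut_T(Q\beta^{-1})^{\eps^{-1}}\leq\Aut_{\E'}(R).\]
Next choose $\nu:\Norm_P(Q)\to P$ in $\F$ with $S=Q\nu$ fully normalized. As $T$ is strongly closed, $\Aut_T(Q)^\nu\leq\Aut_T(S)$. Moreover $\Aut_T(S)\leq W(S)$, because $[\Cent_P(S),\Norm_T(S)]\leq\Cent_T(S)\leq S$. Applying (ii) to $\mu^{-1}\nu:R\to S$ gives $\Aut_T(Q)^\mu\leq W(R)$. Thus $\Aut_T(Q)\leq H(Q)$ for all $Q\in\mc C$. Finally, any $p$-element of $\Aut_\E(Q)$ is carried into $\Aut_T(Q')$ by some $\E$-isomorphism $Q\to Q'$, so it lies in $H(Q)$.
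\end{proof}

An automorphism of $Q\in\mc C$ may have many extensions in $\F$ to a larger subgroup of $T$, and different members of $\Sys$ might contain different ones. The next lemma shows that, for elements of $W(Q)$, extensions of $p'$-order are unique up to inner automorphisms. This is what replaces the invariance hypothesis. The use of the normal $p$-subgroup $K$ in its proof comes from \cite[Section 5]{craven}.

\begin{lem}\label{lem:unique}
Let $Q\in\mc C$ be fully $\F$-normalized, let $Q\leq V\leq\Norm_T(Q)$, and write $C=\Cent_P(Q)$.
\begin{enumerate}
\item The subgroup $V$ is normalized by $C$ and is receptive in $\F$. The group $J$ of all $\F$-automorphisms of $V$ acting trivially on $Q$ is equal to $\Aut_C(V)$.
\item Let $\phi$ be a $p'$-element of $\Aut_\F(Q\leq V)$ with $\phi|_Q\in W(Q)$. Then $\phi\in W(V)$, and every $p'$-element of $\Aut_\F(V)$ that extends $\phi|_Q$ lies in $\phi\Inn(V)$.
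\end{enumerate}
\end{lem}
\begin{proof}
We have $[C,V]\leq C\cap T\leq Q$, so $C$ normalizes $V$. Since $\Cent_V(Q)\leq Q$, the group $J$ acts trivially on $V/Q$ as well as on $Q$, so it is a $p$-group. Hence there is an $\F$-isomorphism $\mu:V\to V^*$ with $V^*$ fully normalized and $J^\mu\leq\Aut_P(V^*)$. Writing $C^*=\Cent_P(Q\mu)$, we get $J^\mu\leq\Aut_{C^*}(V^*)$. As $Q$ is receptive, the inverse of $\mu|_Q$ extends to an $\F$-morphism $\nu:V^*C^*\to P$, and $C^*\nu\leq C$. By Lemma \ref{lem:basic}(i) we have $\mu\nu\in J$, and so
\[ J=J^{\mu\nu}\leq\Aut_C(V)\leq J.\]
Also $\nu$ maps $\Cent_P(V^*)$ into $\Cent_P(V)$, so $V$ is fully centralized. This proves (i).

For (ii), let $X=QC$. Then $X\cap T=Q$, so $\Norm_P(X)=\Norm_P(Q)$. If $X'$ is $\F$-conjugate to $X$, then $X'\cap T$ is $\F$-conjugate to $Q$ and $\Norm_P(X')\leq\Norm_P(X'\cap T)$. Hence $X$ is fully normalized. The elements of $\Aut_\F(X)$ acting trivially on both $Q$ and $X/Q$ form a normal $p$-subgroup $K$, and therefore $K\leq\Aut_P(X)$.

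Let $\psi\in\Aut_\F(X)$ be an extension of $\phi|_Q$ acting trivially on $X/Q$. For $v\in V$, the automorphism $(c_v)^\psi c_{v\phi}^{-1}$ of $X$ lies in $K$, so $(c_v)^\psi\in\Aut_P(X)$. Thus $\psi$ extends to an $\F$-morphism $\bar\psi$ with domain $VX=VC$. By Lemma \ref{lem:basic}(i) we have $V\bar\psi=V$, so $\bar\psi$ is an automorphism of $VC$. Replace $\bar\psi$ by its $p'$-part; this still extends $\phi|_Q$ and satisfies $[C,\bar\psi]\leq Q$.

Put $\sigma=\bar\psi|_V$. Since $\Cent_P(V)\leq C$, we have $\sigma\in W(V)$. Since $J=\Aut_C(V)$ and $[C,\bar\psi]\leq V$, the image of $\sigma$ in $\Out(V)$ centralizes that of $J$. Now let $\phi'$ be any $p'$-element of $\Aut_\F(V)$ extending $\phi|_Q$, and write $\phi'=\sigma j$ with $j\in J$. In $\Out(V)$, the image of $j$ is the $p$-part of the image of $\phi'$, so it is trivial. Hence all such $\phi'$, including $\phi$ itself, lie in the coset $\sigma\Inn(V)$, which is contained in $W(V)$.
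\end{proof}

\begin{prop}\label{prop:lift}
Let $Q\in\mc C$ and $Q\leq V\leq T$, and let $\phi\in\Aut_\F(Q\leq V)$ satisfy $\phi|_Q\in H(Q)$. If either $\phi$ is a $p'$-element or $\phi$ lies in some member of $\Sys$, then $\phi\in H(V)$.
\end{prop}
\begin{proof}
In the second case the $p$-part of $\phi$ lies in $H(V)$ by Lemma \ref{lem:basic}(iii), so we may assume that $\phi$ is a $p'$-element.

Suppose first that $Q\normal V$. The hypotheses are preserved when $Q$, $V$ and $\phi$ are transported by an $\F$-isomorphism with domain $V$. It therefore suffices to show that $\phi$ lies in $W(V)$ and in any given $\E\in\Sys$. As $Q$ is $\E$-centric, it is receptive in $\E$. Hence $\phi|_Q$, which lies in $\E$ and normalizes $\Aut_V(Q)$, extends to some $\eps\in\Aut_\E(V)$ by Lemma \ref{lem:basic}(i). We may replace $\eps$ by its $p'$-part. Choose $\mu:\Norm_P(Q)\to P$ in $\F$ with $Q\mu$ fully normalized. By Lemma \ref{lem:unique}, $V\mu$ is receptive, $\phi^\mu\in W(V\mu)$ and $\eps^\mu\in\phi^\mu\Inn(V\mu)$. Thus $\phi\in W(V)$ by Lemma \ref{lem:basic}(ii), and $\phi\in\eps\Inn(V)\subseteq\Aut_\E(V)$.

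In general, let $\mc U$ be the set of $\phi$-invariant subgroups $U$ with $Q\leq U\leq V$ and $\phi|_U\in H(U)$. By the previous paragraph, if $U\in\mc U$ then $\Norm_V(U)\in\mc U$. Hence a maximal member of $\mc U$ must be $V$, and this completes the proof if $T$ is finite.

If $T$ is infinite then, by Zorn's lemma and the countability of $T$, it remains to show that the union $U$ of a sequence $U_1\leq U_2\leq\cdots$ in $\mc U$ lies in $\mc U$. Transporting by $\F$-isomorphisms as before, we need only show that $\phi|_U$ lies in $W(U)$ and in each $\E\in\Sys$. The latter follows from the continuity axiom for $\E$. For the former, by the descending chain condition we may assume that all of the groups $\Cent_P(U_i)$ are equal to $C=\Cent_P(U)$. Let $\psi_i\in\Aut_\F(U_iC)$ extend $\phi|_{U_i}$, with $[C,\psi_i]\leq U_i$. Each $\psi_i$ leaves $C$ invariant, and $\Out_\F(C)$ is finite. After passing to a subsequence, there are therefore elements $x_i\in C$ such that $\psi_ic_{x_i}$ agrees with $\psi_1$ on $C$. This map still agrees with $\phi$ on $U_i$. By the continuity axiom for $\F$, the union of the maps $\psi_ic_{x_i}$ is an $\F$-automorphism $\psi$ of $UC$. It extends $\phi|_U$, and $[C,\psi]\leq U_1$, as required.
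\end{proof}

Proposition \ref{prop:lift} is the closure property that appears in the descriptions of $\Orth^{p'}(\E)$ by Puig \cite{puig} and Aschbacher \cite{asch11}. To make use of it, we construct a functor one conjugacy class at a time, in the manner of \cite{bcglo}.

\begin{prop}\label{prop:functor}
If $\E\in\Sys$, then $\Aut_{\Orth^{p'}(\E)}(T)\leq H(T)$.
\end{prop}
\begin{proof}
Let $\Gamma=\Aut_\E(T)/H(T)$, a finite $p'$-group. We will extend the quotient map $\Aut_\E(T)\to\Gamma$ to a function $\Theta$ on the $\E$-isomorphisms between members of $\mc C$, such that
\begin{enumerate}
\item[(a)] $\Theta(\phi\psi)=\Theta(\phi)\Theta(\psi)$,
\item[(b)] $\Theta(\phi)=\Theta(\bar\phi)$ whenever $\bar\phi$ extends $\phi$, and
\item[(c)] $\Theta$ is trivial on $H(V)$ for each $V$.
\end{enumerate}
The result then follows from Theorem \ref{thm:opprime}(iii).

Apply Proposition \ref{prop:bullet} to $\E$. The subgroups $Q\in\mc C$ with $Q=Q^\bullet$ form finitely many $\E$-conjugacy classes $\mc Q_1=\{T\},\mc Q_2,\dots,\mc Q_n$, which we list so that the orders of their members do not increase. Let $\mc C_i$ be the set of $V\in\mc C$ with $V^\bullet\in\mc Q_1\cup\dots\cup\mc Q_i$. We construct $\Theta$ on $\mc C_i$ by induction on $i$. At each stage it is enough to define $\Theta$ on $\mc Q_i$, subject to (a), (b) and (c). We may then set $\Theta(\phi)=\Theta(\phi^\bullet)$, which preserves (a) and (b) by the uniqueness of $\phi^\bullet$, and preserves (c) by Proposition \ref{prop:lift}. This deals with the case $i=1$.

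Let $i>1$, and note that every subgroup of $T$ properly containing a member of $\mc Q_i$ lies in $\mc C_{i-1}$. Choose a fully $\E$-normalized $Q\in\mc Q_i$, and put $N=\Norm_T(Q)$. The normal subgroup $H(Q)$ of $\Aut_\E(Q)$ contains the Sylow $p$-subgroup $\Aut_T(Q)$. By the Frattini argument and the receptivity of $Q$, restriction induces a surjection
\[ \Aut_\E(Q\leq N)\longrightarrow\Aut_\E(Q)/H(Q).\]
Its kernel lies in $H(N)$ by Proposition \ref{prop:lift}. Hence there is a homomorphism $\theta:\Aut_\E(Q)\to\Gamma$, trivial on $H(Q)$, such that
\begin{equation}\label{eq:theta}
\theta(\phi|_Q)=\Theta(\phi)
\end{equation}
for all $\phi\in\Aut_\E(Q\leq N)$.

We claim that \eqref{eq:theta} holds for every morphism $\phi$ of $\Norm_\E(Q)$ whose domain properly contains $Q$. By Theorem \ref{thm:opprime}(i) applied to $\Norm_\E(Q)$, such a $\phi$ is a composite of restrictions of $p$-elements of groups $\Aut_\E(Q\leq U)$, with $Q<U\leq N$, and of an element of $\Aut_\E(Q\leq N)$. Both sides of \eqref{eq:theta} are trivial on the $p$-elements because $\Gamma$ is a $p'$-group, so the claim follows.

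For each $R\in\mc Q_i$ choose $\chi_R\in\Hom_\E(\Norm_T(R),N)$ with $R\chi_R=Q$. For an $\E$-isomorphism $\phi:R\to S$ between members of $\mc Q_i$, define
\[ \Theta(\phi)=\Theta(\chi_R)\,\theta(\chi_R^{-1}\phi\chi_S)\,\Theta(\chi_S)^{-1}.\]
Then (a) is clear, and (c) holds as $H(R)^{\chi_R}=H(Q)$. For (b), suppose that $\phi$ extends to an $\E$-morphism $\bar\phi$ with domain $V>R$. Restricting $\bar\phi$ to $\Norm_V(R)>R$ does not change $\Theta(\bar\phi)$, so we may assume that $R\normal V$. Now \eqref{eq:theta} applies to $\chi_R^{-1}\bar\phi\chi_S$, and it gives $\Theta(\phi)=\Theta(\bar\phi)$. This completes the induction.
\end{proof}

\begin{thm}\label{thm:smallest}
If $\E\in\Sys$, then $\Orth^{p'}(\E)$ is the smallest member of $\Sys$, and it is normal in $\F$.
\end{thm}
\begin{proof}
Write $\E_0=\Orth^{p'}(\E)$. By Theorem \ref{thm:opprime}(i) and the Frattini condition for $\E$, we have $\E_0\in\Sys$.

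We claim that $\E_0\leq\E'$ for every $\E'\in\Sys$. A $p$-element of a group $\Aut_\E(R)$ lies in $\Aut_T(Q)^\mu$ for some $\E$-isomorphism $\mu:Q\to R$. Factorizing $\mu^{-1}$ with respect to $\E'$, as in the proof of Lemma \ref{lem:basic}(iii), shows that it lies in $\E'$. Also $\Aut_{\E_0}(T)\leq H(T)\leq\Aut_{\E'}(T)$ by Proposition \ref{prop:functor}. These automorphisms generate $\E_0$, by Theorem \ref{thm:opprime}(i) applied to $\E_0$, so the claim holds.

If $\gamma\in\Aut_\F(T)$ then $\E_0^\gamma\in\Sys$, since a factorization $\gamma\phi=\eps\beta$ gives $\phi=\eps^\gamma(\gamma^{-1}\beta)$. Thus $\E_0\leq\E_0^\gamma$ for all $\gamma$, so $\E_0$ is $\Aut_\F(T)$-invariant, and hence weakly normal. Finally, each element of $\Aut_{\E_0}(T)$ lies in $H(T)\leq W(T)$, so it extends to some $\bar\phi\in\Aut_\F(T\Cent_P(T))$ with $[\Cent_P(T),\bar\phi]\leq T$. As $\bar\phi$ leaves $\Cent_P(T)$ invariant, we get $[\Cent_P(T),\bar\phi]\leq\Zent(T)$. Therefore $\E_0$ is normal in $\F$.
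\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Orth^{p'}(\E)\leq\E$, (i) implies (ii), and (ii) trivially implies (iii). The Frattini condition at the cyclic subgroups of $T$ shows that $T$ is strongly closed, so (iii) implies (iv). By Theorem \ref{thm:detect}, (iv) implies (ii). By Theorem \ref{thm:smallest}, (ii) implies both (i) and the last assertion.
\end{proof}

\section{Corollaries of Theorem \ref{thm:main}}\label{sec:cor}

From now on $P$ is finite.

\begin{proof}[Proof of Corollary \ref{cor:control}]
The condition is clearly necessary. If it holds then $\E=\F_T(T)$ satisfies (iv) of Theorem \ref{thm:main}, so every $\F$-morphism with domain in $T$ extends to an automorphism of $T$. The terms of the upper central series of $T$ are therefore strongly $\F$-closed. A subgroup with a central series of strongly closed subgroups is normal in $\F$ \cite[Proposition I.4.6]{ako}, so $\F=\Norm_\F(T)$.

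For the last statement, let $\phi:A\to A'$ be an $\F$-isomorphism, where all $\F$-conjugates of $A$ lie in $\Zent(T)$. Choose an $\F$-isomorphism $\mu$ from $A'$ to a receptive subgroup. Both $\mu$ and $\phi\mu$ extend to $T$, and the extensions are automorphisms because $T$ is weakly closed. Hence $\phi$ extends to an element of $\Aut_\F(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cohomology}]
We use the Quillen stratification, proved for saturated fusion systems by Linckelmann \cite{linck}. It identifies the points of $V_\F$ with the $\F$-isomorphism classes of pairs $(A,v)$, where $A\leq P$ is elementary abelian and $v\in A\otimes_{\mathbb F_p}k$ does not lie in $B\otimes_{\mathbb F_p}k$ for any $B<A$. The same holds for $V_\E$ and $V_T$, and the maps between them are the obvious ones. Each $A$ admits such a vector $v$. The coordinates of $v$ are linearly independent over $\mathbb F_p$, so an isomorphism from $A$ onto a given group is determined by the image of $v$.

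It follows that the condition on orbits is equivalent to the following statement: for every pair $(A,v)$ with $A\leq T$ and every $\phi\in\Hom_\F(A,T)$, there is $\beta\in\Aut_\F(T)$ such that $(A,v)$ is $\E$-isomorphic to $(A\phi\beta^{-1},v\phi\beta^{-1})$. The only possible isomorphism between these pairs is $\phi\beta^{-1}$, so the statement says exactly that $\phi$ factorizes. As $T$ is strongly closed, $\Hom_\F(A,T)=\Hom_\F(A,P)$, and the result follows from Theorem \ref{thm:main}.
\end{proof}

\section{Examples}

We first show that the hypotheses of Theorem \ref{thm:main} do not force $\E$ itself to be weakly normal, even if $\E$ and $\F$ agree on all small subgroups of $T$.

\begin{example}\label{ex:notweak}
Let $p$ be odd and let $T=(\mathbb Z/p^2)^2$. Let $K$ be the kernel of the map $\mathrm{GL}_2(\mathbb Z/p^2)\to\mathrm{GL}_2(p)$, and let $s=\mathrm{diag}(1,-1)$. Take $\F$ to be the fusion system of $T\rtimes K\gen s$, and $\E$ to be that of $T\rtimes\gen s$. Then $T$ is strongly closed. As $K$ centralizes $\Omega_1(T)$, we have $\Hom_\F(A,P)=\Hom_\E(A,T)$ for all small $A\leq T$. However, $\Aut_\E(T)=\gen s$ is not normal in $\Aut_\F(T)=K\gen s$.
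\end{example}

One might hope that the weak closure of $T$ is also detected on small subgroups, at least when $T\normal P$. In fact, without weak closure $\Orth^{p'}(\E)$ need not even be subnormal.

\begin{example}
Let $p$ be odd, let $q$ be a prime with $q\equiv1\bmod p^2$, and let $L=\mathrm{PSL}_2(q)$. A Sylow $p$-subgroup $\gen x$ of $L$ is cyclic of order at least $p^2$, and each of its subgroups is centralized or inverted by every element of $L$ normalizing it. Let $V$ be the regular $\mathbb F_pL$-module, and put $G_1=V\rtimes L$ and $P_1=V\gen x$. Let $D$ be dihedral of order $2p$, with Sylow $p$-subgroup $\gen y$. Set $G=G_1\times D$, $P=P_1\times\gen y$ and $\F=\F_P(G)$.

Let $f:P_1\to\gen y$ be the homomorphism that is trivial on $V$ and sends $x$ to $y$. Its graph $T$ has index $p$ in $P$, so $T\normal P$. Transport $\F_{P_1}(G_1)$ along the isomorphism $P_1\to T$ to get a saturated fusion system $\E$ on $T$. Every morphism of $\F_{P_1}(G_1)$ either preserves or inverts the values of $f$, so $\E\leq\F$. All elements of order $p$ in $P_1$ lie in $\ker f$, and therefore $\Hom_\F(A,P)=\Hom_\E(A,T)$ for all small $A\leq T$.

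On the other hand, $\F$ has no subnormal subsystem on $T$. Since $\Cent_G(\Orth_p(G))\leq\Orth_p(G)$, normal subsystems of $\F$ come from normal subgroups of $G$ \cite[Theorem 1]{asch08}. By induction, such a subsystem would come from a subnormal subgroup $H$ of $G$ with $H\cap P=T$. Then $H/V$ is a subnormal subgroup of $L\times D$ that is not contained in $D$, so it contains $L$. This gives $x\in T$, which is false.
\end{example}

As in \cite{bgh}, elements of order $4$ are needed at the prime $2$.

\begin{example}
Let $\F$ be the fusion system of $\mathrm{SL}_2(7)$ on a generalized quaternion group $P$ of order $16$, and let $T=P$ and $\E=\F_P(P)$. The only involution is central, so the Frattini condition holds at all elementary abelian subgroups. It does not hold at all subgroups, since $\Aut_\F(P)=\Inn(P)$ and $\E\neq\F$. Thus $\Orth^{2'}(\E)$ is not normal in $\F$.
\end{example}

Finally, no bound can be placed on the orders of the subgroups in (iv), even if non-abelian subgroups are allowed.

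\begin{example}
Let $p$ be odd, let $n$ be a positive integer, and let $d$ be a power of $p$ greater than $n2^n$. Let $G=S_d\wr C_p$, acting on $p$ blocks of size $d$, with base group $B$, and let $H=A_d\wr C_p$. Let $R$ be a Sylow $p$-subgroup of $A_d$, and put $T=P=R\wr C_p$, $\F=\F_P(G)$ and $\E=\F_P(H)$. We use bars for images in $G/(A_d)^p=C_2\wr C_p$. Then $H$ is the preimage of $\bar P$, and $\Norm_{\bar G}(\bar P)=\gen z\times\bar P$, where $z$ is the diagonal involution.

Suppose that $Q\leq P$ has order at most $n$, and that $Q^g\leq P$ for some $g\in G$. By the choice of $d$, the group $Q\cap B$ has two isomorphic orbits on each block. These have odd length, so interchanging them is an odd permutation of the block that centralizes $Q\cap B$. If $Q\leq B$, it follows that $G=\Cent_G(Q)H$. If $Q\not\leq B$, then $\bar g$ normalizes $\bar P$, and the product of the $p$ conjugates under $Q$ of one such permutation is an element of $\Cent_G(Q)$ with image $z$. In both cases $g\in\Cent_G(Q)H$. Hence $\Hom_\F(Q,P)=\Hom_\E(Q,P)$ whenever $|Q|\leq n$.

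Now let $Q=P\cap B$. As $R$ is transitive of $p$-power degree, $\Cent_G(Q)$ is a $p$-subgroup of $B$, so it has trivial image in $\bar G$. By the Frattini argument there is an odd permutation $g$ of the first block that normalizes $R$, and hence $Q$. Since $\bar g\notin\gen z\times\bar P$, we have $g\notin\Cent_G(Q)H\Norm_G(P)$. Thus the Frattini condition fails at $Q$, and $\Orth^{p'}(\E)$ is not normal in $\F$.
\end{example}

\begin{thebibliography}{99}

\bibitem{asch08} M.~Aschbacher, \emph{Normal subsystems of fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 239--271.

\bibitem{asch11} M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem{ako} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

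\bibitem{bgh} D.~J.~Benson, J.~Grodal and E.~Henke, \emph{Group cohomology and control of $p$-fusion}, Invent. Math. \textbf{197} (2014), 491--507.

\bibitem{bcglo} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi and B.~Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

\bibitem{blo07} C.~Broto, R.~Levi and B.~Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. \textbf{11} (2007), 315--427.

\bibitem{blo14} C.~Broto, R.~Levi and B.~Oliver, \emph{An algebraic model for finite loop spaces}, Algebr. Geom. Topol. \textbf{14} (2014), 2915--2981.

\bibitem{craven} D.~A.~Craven, \emph{Normal subsystems of fusion systems}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 137--158; arXiv:1006.2728.

\bibitem{glr} A.~Gonz\'alez, T.~Lozano and A.~Ruiz, \emph{Some new examples of simple $p$-local compact groups}, Publ. Mat. \textbf{63} (2019), 445--489; arXiv:1512.00284.

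\bibitem{gorenstein} D.~Gorenstein, \emph{Finite groups}, Harper \& Row, New York, 1968.

\bibitem{henke} E.~Henke, \emph{Centralizers of normal subsystems revisited}, arXiv:1801.05256.

\bibitem{henkeliao} E.~Henke and J.~Liao, \emph{Control of fusion by abelian subgroups of the hyperfocal subgroup}, arXiv:1611.04403.

\bibitem{linck} M.~Linckelmann, \emph{Quillen's stratification for fusion systems}, Comm. Algebra \textbf{45} (2017), 5227--5229.

\bibitem{puig} L.~Puig, \emph{Frobenius categories}, J. Algebra \textbf{303} (2006), 309--357.

\end{thebibliography}

\end{document}
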